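\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{The non-commutative Livšic theorem is Lipschitz stable}
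\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Hölder cocycle over a hyperbolic diffeomorphism or flow whose periodic data are trivial up to $\eps$ per unit time is a coboundary up to an error of order $\eps$. The cocycle may take values in any Banach algebra, and only periods up to order $\log(1/\eps)$ are needed. For unitary cocycles, periodic traces determine the cohomology class at the same linear rate. These orders are optimal.
\end{abstract}

\section{Introduction}

The theorem of Livšic \cite{Liv72} says that a Hölder function over a transitive hyperbolic system is a coboundary as soon as its sums along all periodic orbits vanish. It is a basic tool in rigidity theory and in geometric inverse problems. For non-commutative cocycles the possible exponential growth of products is a serious obstacle. The matrix case was settled only in 2011 by Kalinin \cite{Kal11}, and the case of Banach algebras by Grabarnik and Guysinsky \cite{GG17}. Pairs of cocycles with the same periodic data are studied in \cite{Par99,Sch99,Bac15,Sad15,KS26}. Cekić and Lefeuvre \cite{CL25} showed that a unitary cocycle is determined up to cohomology by its periodic traces.

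All of these results require exact data on infinitely many orbits, which raises the question of stability. A version with finitely many orbits goes back to S.~Katok \cite{Kat90}. Gouëzel and Lefeuvre \cite{GL21} proved an approximate Livšic theorem for functions over Anosov flows: periodic averages of size $\eps$ give a coboundary up to an error $\eps^\tau$, for some small $\tau>0$. Cekić and Lefeuvre \cite{CL24} extended this to unitary cocycles, and obtained Hölder stability of the holonomy inverse problem for line bundles and near generic connections. To our knowledge, it has remained open whether Kalinin's theorem is stable, what the best exponent $\tau$ is for unitary cocycles, and at what rate traces determine an arbitrary unitary cocycle. We answer these questions as follows.
\begin{enumerate}
\item The approximate Livšic theorem holds in every Banach algebra, with $\tau=1$. No bunching or growth condition is imposed, and the constants do not depend on the algebra.
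\item The transfer function can be bounded in every Hölder class below that of the cocycle. If no regularity may be lost, the error is $\eps\log(1/\eps)$, and the logarithm cannot be removed.
\item Two unitary cocycles whose periodic traces differ by at most $\eps$ per unit time are cohomologous up to an error of order $\eps$. No irreducibility is assumed.
\end{enumerate}

More is known for real-valued functions, where the order of $\R$ can be used. In discrete time, a linear error bound follows from the two-sided Mañé lemma of Bousch \cite{Bou02}; see \cite{LT05} for one-sided bounds for flows. For functions over Anosov flows with exactly vanishing data up to a given period, an exponentially small error has been announced by DeWitt, Durham, Marshall Reber and O'Hare. Corollary~\ref{cor:finite} below is a non-commutative statement of that kind.

Section~\ref{sec:problem} formulates the questions, and Section~\ref{sec:prelim} provides the consequences of shadowing that we need. In Section~\ref{sec:bounds} we pass from bounds on finitely many periodic products to bounds on all products of comparable length. Section~\ref{sec:linear} constructs the transfer function and contains the first main result, Theorem~\ref{thm:main}. The second, Theorem~\ref{thm:trace}, concerns traces and is proved in Section~\ref{sec:trace}. Matching lower bounds are given in Section~\ref{sec:optimal}. Section~\ref{sec:flows} restates the results for generators of flows, and Section~\ref{sec:conclusion} lists what remains open.

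\section{Problem Statement}
\label{sec:problem}

Let $\T=\Z$ or $\T=\R$. Accordingly, let $(\varphi^t)_{t\in\T}$ be the iterates of a $C^1$ diffeomorphism, or the flow of a $C^1$ vector field, on a Riemannian manifold. We fix a \emph{basic set} $X$. This is a compact, invariant, locally maximal hyperbolic set with a dense forward orbit, and without equilibria if $\T=\R$. Transitive Anosov systems and horseshoes are examples. A \emph{closed orbit} is a pair $(p,T)\in X\times\T$ with $T>0$ and $\varphi^Tp=p$. The period $T$ need not be minimal.

Let $\calA$ be a real or complex Banach algebra with a unit of norm one, and let $\calA^\times$ be its group of invertible elements. Matrices always carry the spectral norm. A \emph{cocycle} is a family of maps $A^t:X\to\calA^\times$, $t\in\T$, with
\[
A^{s+t}(x)=A^s(\varphi^tx)A^t(x).
\]
For $\alpha\in(0,1]$ and $L\geq2$ we write $A\in\calC(\alpha,L)$ if
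\begin{equation}
\label{eq:class}
\begin{gathered}
\norm{A^t(x)^{\pm1}}\leq L,\qquad \norm{A^t(x)-A^0(x)}\leq Lt^\alpha,\\
\norm{A^t(x)-A^t(y)}\leq L\dist(x,y)^\alpha
\end{gathered}
\end{equation}
for all $x,y\in X$ and $t\in\T\cap[0,1]$. For $V:X\to\calA$ we denote the supremum norm by $\norm{V}_0$ and the $\beta$-Hölder seminorm by $[V]_\beta$, and we put $\norm{V}_\beta:=\norm{V}_0+[V]_\beta$.

The \emph{defect} of a transfer function $U:X\to\calA^\times$ between cocycles $A$ and $B$ is
\[
\Delta_{A,B}(U):=\sup_{x\in X}\ \sup_{t\in\T\cap(0,1]}\ \frac1t\,\norm{A^t(x)U(x)-U(\varphi^tx)B^t(x)}.
\]
It vanishes exactly when $U$ is a cohomology between $A$ and $B$. For $B=1$ this means that $A$ is the coboundary $U(\varphi^tx)U(x)^{-1}$. The model for our questions is the following result, which is not used in the proofs.

\begin{thm}[Gouëzel--Lefeuvre \cite{GL21}]
\label{thm:GL}
For a smooth transitive Anosov flow and $\alpha\in(0,1)$ there are $\beta,\tau,C>0$ with the following property. Let $a$ be a real function with $\norm{a}_\alpha\leq1$ whose averages over all closed orbits of period at most $\eps^{-1/2}$ lie in $[-\eps,\eps]$. Then $a=\partial u+e$ with $\norm{u}_\beta\leq C$ and $\norm{e}_\beta\leq C\eps^\tau$, where $\partial$ is the derivative along the flow.
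\end{thm}

\begin{problem}
\label{problem}
Let $A,B\in\calC(\alpha,L)$.
\begin{description}
\item[Q1 (General cocycles)] Suppose that $\norm{A^T(p)-1}\leq\eps T$ on closed orbits. Is there a $U$ with $\norm{U^{\pm1}}_\beta\leq C$ and $\Delta_{A,1}(U)\leq C\eps^\tau$, where $\beta,\tau,C>0$ do not depend on $A$ or $\eps$?
\item[Q2 (Traces)] Does the same hold for $\Delta_{A,B}$ if $A$ and $B$ are unitary and we only know that $\abs{\tr A^T(p)-\tr B^T(p)}\leq\eps T$?
\item[Q3 (Sharp rates)] What are the best $\tau$ and $\beta$, and which periods are needed?
\end{description}
\end{problem}

The answers are expressed in terms of the factor
\[
\omega(\beta,\eps):=\min\Big\{\frac{1}{\alpha-\beta},\ \log\frac1\eps\Big\},\qquad 0<\beta\leq\alpha,
\]
where $1/0=\infty$. For fixed $\beta<\alpha$ it stays bounded as $\eps\to0$. Table~\ref{tab} gives a summary.

\begin{table}[ht]
\centering
\small
\begin{tabular}{l|l|l|l}
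data & earlier results & error proved here & periods used\\ \hline
$A^T(p)\approx1$, unitary & $\eps^\tau$ \cite{CL24} & $C\eps\,\omega$ & $K\log(1/\eps)$\\
$A^T(p)\approx1$, general & $\eps=0$ \cite{Kal11,GG17} & $C\eps\,\omega$ & $K\log(1/\eps)$\\
traces, any unitary pair & $\eps=0$ \cite{CL25} & $C\eps\,\omega$ & $1/\eps$
\end{tabular}
\caption{The orders in the last two columns are optimal by Section~\ref{sec:optimal}.}
\label{tab}
\end{table}

Unless stated otherwise, constants depend only on $(\varphi,X,\alpha,L)$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Orbit segments}

A \emph{segment} is a pair $\gamma=(x,T)\in X\times\T$ with $T\geq1$. Its length is $\abs{\gamma}:=T$, and its endpoints are $\gamma^-:=x$ and $\gamma^+:=\varphi^Tx$. We write $A(\gamma):=A^T(x)$. Hyperbolicity enters only through the shadowing theorem with exponential estimates. See \cite{KH95,FH19}, and \cite[Section~3]{GL21} for this formulation.

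\begin{prop}[Shadowing]
\label{prop:shadow}
There are $\lambda,r_0>0$ and $C_0\geq1$, with $C_0r_0\leq\frac14$, such that the following holds. Let $\gamma_i=(x_i,T_i)$, $i=1,\dots,k$, be segments with $\dist(\gamma_i^+,\gamma_{i+1}^-)\leq\rho\leq r_0$ for $i<k$. Then there are $p\in X$ and times $0=t_1<\dots<t_{k+1}$ in $\T$ with $\abs{t_{i+1}-t_i-T_i}\leq C_0\rho$ and
\[
\dist(\varphi^{t_i+t}p,\varphi^tx_i)\leq C_0\rho\,e^{-\lambda\min\{t,T_i-t\}},\qquad t\in\T\cap[0,T_i].
\]
If also $\dist(\gamma_k^+,\gamma_1^-)\leq\rho$, then $(p,t_{k+1})$ can be chosen to be a closed orbit.
\end{prop}

For $r\in(0,1)$ put $\ell(r):=\lceil\lambda^{-1}\log(1/r)\rceil$.

\begin{lem}
\label{lem:connect}
There is $K_0\geq1$ such that for all $x,y\in X$ and $r\in(0,1)$ some segment $\gamma$ satisfies
\[
\dist(\gamma^-,x)\leq r,\qquad \dist(\gamma^+,y)\leq r,\qquad \ell(r)\leq\abs{\gamma}\leq K_0\ell(r).
\]
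\end{lem}

\begin{proof}
Since $X$ is compact and has a dense forward orbit, there is $T_0$ such that any two points lie within $r_0$ of the initial and the final point of a segment of length at most $T_0$. Let $\ell=\ell(r)$, and let $\gamma_2$ be such a segment for $\varphi^\ell x$ and $\varphi^{-\ell}y$. Apply Proposition~\ref{prop:shadow} to $(\varphi^{-\ell}x,2\ell)$, $\gamma_2$, $(\varphi^{-\ell}y,2\ell)$. Let $\gamma$ be the part of the orbit of $p$ between the times $\ell$ and $t_3+\ell$. Its endpoints are within $C_0r_0e^{-\lambda\ell}\leq r$ of $x$ and $y$. Its length differs from $2\ell+\abs{\gamma_2}$ by at most $\frac12$, so $K_0=T_0+3$ suffices.
\end{proof}

\subsection{Perturbed products}

We call $A$ \emph{$\Theta$-bounded up to time $N$} if $\norm{A^t(x)^{\pm1}}\leq\Theta$ for all $x\in X$ and $t\in\T\cap[0,N]$. For a given $A\in\calC(\alpha,L)$ and integers $n\geq0$ let
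\[
h(n):=\log\max_{x\in X}\max\{\norm{A^n(x)},\norm{A^n(x)^{-1}}\}.
\]
Then $0\leq h(n)\leq n\log L$. For $n\geq1$ we also put
\[
h^*(n):=\max\{h(i)+h(j)\;;\;i,j\geq0,\ i+j=n-1\}.
\]

\begin{lem}
\label{lem:perturb}
Let $A\in\calC(\alpha,L)$, $T\geq1$ and $\rho\leq1$. Assume that
\[
\dist(\varphi^tp,\varphi^tx)\leq\rho\,e^{-\lambda\min\{t,T-t\}},\qquad t\in\T\cap[0,T].
\]
\begin{enumerate}
\item[(i)] If $T=n$ is an integer, then $\norm{A^n(p)^{\pm1}-A^n(x)^{\pm1}}\leq C\rho^\alpha e^{h^*(n)}$.
\item[(ii)] If $A$ is $\Theta$-bounded up to time $T+1$ and $\abs{T'-T}\leq\rho$, then $\norm{A^{T'}(p)-A^T(x)}\leq C\Theta^2\rho^\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Cut $[0,T]$ at the integers and use the identity
\begin{equation}
\label{eq:telescope}
P_k\cdots P_0-Q_k\cdots Q_0=\sum_{j=0}^kP_k\cdots P_{j+1}(P_j-Q_j)Q_{j-1}\cdots Q_0.
\end{equation}
The $j$-th factors differ by at most $L\rho^\alpha e^{-\alpha\lambda\min\{j,T-j\}}$, and their inverses by at most $L^2$ times this amount. These bounds sum to at most $C\rho^\alpha$. This proves (i), and (ii) for $T'=T$. By \eqref{eq:class}, replacing $T$ with $T'$ changes $A^T(p)$ by at most $L\Theta\rho^\alpha$.
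\end{proof}

Two long segments can be joined while their outer endpoints hardly move.

\begin{lem}
\label{lem:glue}
Let $r\in(0,1)$, and let $\sigma,\zeta$ be segments of length at least $\ell(r)$ with $\dist(\sigma^+,\zeta^-)\leq\rho\leq r_0$. There is a segment $\gamma$ with
\[
\dist(\gamma^-,\sigma^-)\leq r,\qquad\dist(\gamma^+,\zeta^+)\leq r,\qquad\abs{\gamma}\leq\abs{\sigma}+\abs{\zeta}+1,
\]
such that $\norm{A(\gamma)-A(\zeta)A(\sigma)}\leq C\Theta^3\rho^\alpha$ for every $A\in\calC(\alpha,L)$ that is $\Theta$-bounded up to time $\max\{\abs{\sigma},\abs{\zeta}\}+1$.
\end{lem}

\begin{proof}
Extend $\sigma$ backwards and $\zeta$ forwards by the time $\ell=\ell(r)$, and shadow the two extended segments. Let $\gamma$ be the part of the orbit of $p$ between the times $\ell$ and $t_2+\abs{\zeta}$. The points $\sigma^-$ and $\zeta^+$ are at least $\ell$ time units away from both ends of their extended segments. Hence they are within $C_0r_0e^{-\lambda\ell}\leq r$ of $\gamma^-$ and $\gamma^+$. Now cut $\gamma$ at time $t_2$ and apply Lemma~\ref{lem:perturb}(ii) to both parts.
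\end{proof}

Two crude estimates will also be used. The maps $\varphi^t$, $0\leq t\leq1$, are uniformly Lipschitz on $X$. Together with \eqref{eq:telescope} this gives a constant $\kappa\geq\lambda$ such that
\begin{equation}
\label{eq:crude}
\dist(\varphi^tx,\varphi^ty)\leq Ce^{\kappa t/3}\dist(x,y),\qquad\norm{A^t(\cdot)^{\pm1}}_\alpha\leq Ce^{\kappa t/3}
\end{equation}
for all $t\geq0$ and $A\in\calC(\alpha,L)$. Moreover, every $V:X\to\calA$ satisfies
\begin{equation}
\label{eq:interpol}
[V]_\beta\leq(2\norm{V}_0)^{1-\beta/\alpha}[V]_\alpha^{\beta/\alpha},\qquad0<\beta\leq\alpha.
\end{equation}

\section{Uniform bounds for products}
\label{sec:bounds}

The comparison of a long product with the product along a nearby closed orbit is the central step in \cite{Kal11,GG17,KS19}. There it is combined with ergodic theorems, and all periods are used. We need a bound from finitely many periods that is uniform in the cocycle and in the algebra. We obtain it from a recursive inequality for $h$. Throughout this section $A\in\calC(\alpha,L)$ satisfies
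\begin{equation}
\label{eq:perbound}
\norm{A^T(p)^{\pm1}}\leq2L\quad\text{for all closed orbits with }T\leq N.
\end{equation}

\begin{lem}
\label{lem:recursion}
Let $D(n):=\max\{h^*(n)-h(n),0\}$. There is a constant $c_0\in(0,1)$ such that for every integer $1\leq n\leq c_0N$ some integer $q\geq0$ satisfies
\[
q\leq C(1+D(n))\qquad\text{and}\qquad h(n)\leq C+h(q).
\]
\end{lem}

\begin{proof}
Choose $x$ and a sign with $\norm{A^n(x)^{\pm1}}=e^{h(n)}$. Let $r:=r_1e^{-D(n)/\alpha}$, where $r_1\leq r_0$ is a small constant. Lemma~\ref{lem:connect} provides a segment leading from $\varphi^nx$ back to $x$, up to errors $r$. Shadow the cycle formed by $(x,n)$ and this segment. We obtain a closed orbit $(p,T)$ with
\[
0\leq T-n\leq K_0\ell(r)+1\leq C(1+D(n)).
\]
If $r_1$ is small enough, Lemma~\ref{lem:perturb}(i) gives
\[
\norm{A^n(p)^{\pm1}-A^n(x)^{\pm1}}\leq Cr_1^\alpha e^{h^*(n)-D(n)}\leq\tfrac12e^{h(n)}.
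\]
Since $D(n)\leq n\log L$, we have $T\leq Cn$, and so $T\leq N$ if $c_0$ is small. Put $q:=\lfloor T-n\rfloor$. From $A^n(p)=A^{T-n}(\varphi^np)^{-1}A^T(p)$ and \eqref{eq:perbound} we get
\[
\tfrac12e^{h(n)}\leq\norm{A^n(p)^{\pm1}}\leq2L^2e^{h(q)}.\qedhere
\]
\end{proof}

The lemma is applied twice. The first application shows that $h$ is sublinear, and the second that it is bounded.

\begin{thm}
\label{thm:bounded}
There are constants $c_1\in(0,1)$ and $\Theta\geq1$ such that every $A\in\calC(\alpha,L)$ satisfying \eqref{eq:perbound} is $\Theta$-bounded up to time $c_1N$.
\end{thm}

\begin{proof}
Insert $h(q)\leq q\log L$ into Lemma~\ref{lem:recursion}. This gives a constant $C_1$ with $h(n)\leq C_1(1+D(n))$ for $1\leq n\leq c_0N$. Put $\vartheta:=C_1/(1+C_1)<1$. According to whether $D(n)$ vanishes or not, we obtain
\[
h(n)\leq C_1\qquad\text{or}\qquad h(n)\leq\vartheta\,(1+h^*(n)).
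\]
Choose $\nu\in(0,1)$ with $\vartheta2^{1-\nu}<1$, and $C_2\geq C_1$ with $\vartheta+\vartheta2^{1-\nu}C_2\leq C_2$. We claim that
\begin{equation}
\label{eq:sublinear}
h(n)\leq C_2n^\nu,\qquad0\leq n\leq c_0N.
\end{equation}
This is clear for $n=0$. If it holds below $n$, then $h^*(n)\leq2^{1-\nu}C_2n^\nu$ by concavity, and either alternative yields \eqref{eq:sublinear} for $n$.

The integer $q$ in Lemma~\ref{lem:recursion} is at most $Cn$. So we can fix $c_1\leq c_0$ such that $n\leq c_1N$ implies $q\leq c_0N$. Let $H$ be the maximum of $h(n)$ over $0\leq n\leq c_1N$. If $H>0$, apply the lemma to a maximizing $n$. Since $D(n)\leq2H$, the bound \eqref{eq:sublinear} for $h(q)$ gives
\[
H\leq C+C(1+2H)^\nu.
\]
As $\nu<1$, it follows that $H$ is at most a constant $H_0$. We may take $\Theta=Le^{H_0}$.
\end{proof}

\section{Lipschitz stability}
\label{sec:linear}

Our construction of the transfer function is a finite version of the method of homoclinic loops \cite{Par99,Sch99,CL25}. It produces an error of order $\eps\log(1/\eps)$. The point is that this bounds the total error over a time of order $\log(1/\eps)$, and not only the error of one step. Averaging in time, as in the mean ergodic theorem, then removes the logarithm.

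Fix a base point $o\in X$. For small $\eps>0$ put
\[
\delta:=\eps\log(1/\eps),\qquad r:=\eps^{2/\alpha},\qquad\ell:=\ell(r),\qquad K_1:=2K_0+2.
\]
We take $\eps$ so small that $4r\leq r_0$ and $r^\alpha\leq\eps\leq\delta\leq\eps^{1/2}$. Note that $\ell\leq C\log(1/\eps)$. A \emph{loop} is a segment of length at most $K_1\ell$ with both endpoints within $2r$ of $o$.

For an invertible matrix $Z$ let $\pi(Z):=Z(Z^*Z)^{-1/2}$ be its unitary part. The map $\pi$ is smooth, so it is Lipschitz on the compact set of matrices within $\frac12$ of $\Un(d)$. It commutes with left and right multiplication by unitary matrices.

\begin{prop}
\label{prop:loops}
For every $\Theta\geq1$ there are $C,\eps_0>0$ with the following property. Let $\eps\leq\eps_0$, and let $A,B\in\calC(\alpha,L)$ be $\Theta$-bounded up to time $K_1\ell$. Suppose that $W\in\calA^\times$ satisfies $\norm{W^{\pm1}}\leq\Theta$ and
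\begin{equation}
\label{eq:loop}
\norm{A(\gamma)W-WB(\gamma)}\leq\Theta\delta\quad\text{for all loops }\gamma.
\end{equation}
Then for every $\beta\in(0,\alpha]$ there is $U:X\to\calA^\times$ with
\begin{equation}
\label{eq:goal}
\norm{U^{\pm1}}_\beta\leq C\qquad\text{and}\qquad\Delta_{A,B}(U)\leq C\eps\,\omega(\beta,\eps).
\end{equation}
If $A$, $B$ and $W$ take values in $\Un(d)$, then so can $U$, with $C$ depending also on $d$.
\end{prop}

\begin{proof}
In this proof constants may depend on $\Theta$. Call a segment $\sigma$ \emph{admissible} if $\dist(\sigma^-,o)\leq r$ and $\ell\leq\abs{\sigma}\leq(K_0+1)\ell$. For such $\sigma$ put
\[
\Phi(\sigma):=A(\sigma)WB(\sigma)^{-1},\qquad\text{so that}\quad\norm{\Phi(\sigma)^{\pm1}}\leq\Theta^3.
\]
By Lemma~\ref{lem:connect}, for every $x\in X$ there is an admissible $\sigma_x$ with $\abs{\sigma_x}\leq K_0\ell$ and $\dist(\sigma_x^+,x)\leq r$.

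\emph{Step 1: dependence on the endpoint.} We claim that all admissible $\sigma_1,\sigma_2$ satisfy
\begin{equation}
\label{eq:Phi}
\norm{\Phi(\sigma_1)-\Phi(\sigma_2)}\leq C\big(\delta+\dist(\sigma_1^+,\sigma_2^+)^\alpha\big).
\end{equation}
Since $\Phi$ is bounded, we may assume that $\rho:=r+\dist(\sigma_1^+,\sigma_2^+)\leq r_0$. Let $\zeta$ be a segment leading from $\sigma_1^+$ to $o$ as in Lemma~\ref{lem:connect}. For $i=1,2$, Lemma~\ref{lem:glue} joins $\sigma_i$ and $\zeta$ to form a loop. So \eqref{eq:loop} gives
\[
\norm{A(\zeta)A(\sigma_i)W-WB(\zeta)B(\sigma_i)}\leq C(\delta+\rho^\alpha).
\]
Hence both $\Phi(\sigma_i)$ lie within $C(\delta+\rho^\alpha)$ of $A(\zeta)^{-1}WB(\zeta)$. As $r^\alpha\leq\delta$, this proves \eqref{eq:Phi}.

\emph{Step 2: smoothing.} Let $R:=\delta^{1/\alpha}\geq r$, and let $Y$ be a maximal $R$-separated subset of $X$. Normalize the functions $\max\{2R-\dist(\cdot,y),0\}$, $y\in Y$, to a partition of unity $(\chi_y)$. Since $X$ is a compact subset of a manifold, at most $C$ of these functions are nonzero at any point, and each is $C/R$-Lipschitz. Define
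\[
U_0(x):=\sum_{y\in Y}\chi_y(x)\Phi(\sigma_y).
\]
By \eqref{eq:Phi}, every $x\in X$ and every admissible $\sigma$ satisfy
\begin{equation}
\label{eq:U0}
\norm{U_0(x)-\Phi(\sigma)}\leq C\big(\delta+\dist(x,\sigma^+)^\alpha\big).
\end{equation}
If $\dist(x,x')\geq R$, we apply \eqref{eq:U0} with $\sigma=\sigma_x$ at both points and get $\norm{U_0(x)-U_0(x')}\leq C\dist(x,x')^\alpha$. If $\dist(x,x')<R$, we write
\[
U_0(x)-U_0(x')=\sum_{y\in Y}\big(\chi_y(x)-\chi_y(x')\big)\big(\Phi(\sigma_y)-U_0(x)\big).
\]
The norm of this sum is at most $C\delta\dist(x,x')/R\leq C\dist(x,x')^\alpha$. Thus $\norm{U_0}_\alpha\leq C$.

\emph{Step 3: almost invariance.} Consider the linear operators
\[
(\calT_tV)(x):=A^t(x)^{-1}V(\varphi^tx)B^t(x),\qquad t\in\T.
\]
They satisfy $\calT_s\calT_t=\calT_{s+t}$, and $\norm{\calT_tU_0}_\alpha\leq Ce^{\kappa t}$ for $t\geq0$ by \eqref{eq:crude}. Put $m_0:=\lceil\log(1/\eps)/(2\kappa)\rceil$. Since $\kappa\geq\lambda$, we have $m_0\leq\ell$. We claim that
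\begin{equation}
\label{eq:almost}
\norm{\calT_tU_0-U_0}_0\leq C\delta,\qquad t\in\T\cap[0,m_0].
\end{equation}
Given $x$, let $z:=\sigma_x^+$, and let $\sigma$ be the extension of $\sigma_x$ by the time $t$. Then $\sigma$ is admissible, ends at $\varphi^tz$, and satisfies
\[
A^t(z)^{-1}\Phi(\sigma)B^t(z)=\Phi(\sigma_x).
\]
We have $e^{\kappa t}r^\alpha\leq C\eps^{3/2}$. So by \eqref{eq:crude} each of the quantities
\[
\dist(\varphi^tx,\varphi^tz)^\alpha,\qquad\norm{A^t(x)^{-1}-A^t(z)^{-1}},\qquad\norm{B^t(x)-B^t(z)}
\]
is at most $C\delta$. By \eqref{eq:U0}, the elements $\Phi(\sigma)$ and $\Phi(\sigma_x)$ lie within $C\delta$ of $U_0(\varphi^tx)$ and $U_0(x)$, respectively. All factors involved are bounded by $\Theta^3$, and \eqref{eq:almost} follows.

\emph{Step 4: averaging.} Let $\mathrm{d}t$ be counting measure if $\T=\Z$ and Lebesgue measure if $\T=\R$. Set
\[
m:=\max\Big\{1,\Big\lceil\frac{(\alpha-\beta)\log(1/\eps)}{2\kappa}\Big\rceil\Big\}\leq m_0,\qquad U:=\frac1m\int_{[0,m)}\calT_tU_0\,\mathrm{d}t,
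\]
where the integral is taken pointwise. Step 3 gives
\[
\norm{U-U_0}_0\leq C\delta\leq C\eps^{1/2},\qquad[U-U_0]_\alpha\leq Ce^{\kappa m}\leq C\eps^{-(\alpha-\beta)/2}.
\]
By \eqref{eq:interpol} we get $[U-U_0]_\beta\leq C\eps^{(\alpha-\beta)(1-\beta)/(2\alpha)}\leq C$, and so $\norm{U}_\beta\leq C$. Furthermore $\norm{U(x)-\Phi(\sigma_x)}\leq C\delta$. For small $\eps_0$ it follows that $U(x)$ is invertible with $\norm{U(x)^{-1}}\leq2\Theta^3$. Hence $\norm{U^{-1}}_\beta\leq C$ as well.

For $s\in\T\cap(0,1]$ the group property yields
\begin{equation}
\label{eq:average}
\calT_sU-U=\frac1m\int_{[0,s)}\calT_t(\calT_mU_0-U_0)\,\mathrm{d}t.
\end{equation}
By \eqref{eq:almost} the right side has norm at most $Cs\delta/m$. Multiplying by $A^s(x)$, we obtain $\Delta_{A,B}(U)\leq C\delta/m\leq C\eps\,\omega(\beta,\eps)$.

In the unitary case $\Phi(\sigma_x)\in\Un(d)$, so $U(x)$ is within $\frac12$ of $\Un(d)$. By the properties of $\pi$ recalled above, $\pi\circ U$ also satisfies \eqref{eq:goal}.
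\end{proof}

The case $B=1$ of the next theorem answers Q1.

\begin{thm}
\label{thm:main}
There are $K,C,\eps_0>0$, depending only on $(\varphi,X,\alpha,L)$, such that the following holds in every Banach algebra $\calA$. Let $0<\eps\leq\eps_0$ and $A,B\in\calC(\alpha,L)$. Assume that
\[
\norm{B^T(p)^{\pm1}}\leq L\qquad\text{and}\qquad\norm{A^T(p)-B^T(p)}\leq\eps T
\]
for all closed orbits with $T\leq K\log(1/\eps)$. Then for every $\beta\in(0,\alpha]$ there is $U:X\to\calA^\times$ with
\[
\norm{U^{\pm1}}_\beta\leq C\qquad\text{and}\qquad\Delta_{A,B}(U)\leq C\eps\min\Big\{\frac1{\alpha-\beta},\ \log\frac1\eps\Big\}.
\]
\end{thm}

\begin{proof}
Choose $K$ so that $N:=K\log(1/\eps)$ satisfies $c_1N\geq K_1\ell+1$ for all small $\eps$. If $\eps_0$ is small, then $\eps N\leq1/(2L)$, and both cocycles satisfy \eqref{eq:perbound}. By Theorem~\ref{thm:bounded} they are $\Theta$-bounded up to time $K_1\ell+1$.

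The endpoints of a loop $\gamma$ are at most $4r$ apart. So $\gamma$ is shadowed by a closed orbit $(p,T)$ with $T\leq K_1\ell+1\leq N$. Lemma~\ref{lem:perturb}(ii) gives
\[
\norm{A(\gamma)-B(\gamma)}\leq\norm{A^T(p)-B^T(p)}+Cr^\alpha\leq C\delta.
\]
After enlarging $\Theta$, Proposition~\ref{prop:loops} applies with $W=1$.
\end{proof}

Taking $\eps=e^{-N/K}$ and $\beta=\alpha$, we obtain a finite Livšic theorem with exponential error.

\begin{cor}
\label{cor:finite}
There are $c,C,N_0>0$ with the following property. Let $N\geq N_0$, and let $A\in\calC(\alpha,L)$ satisfy $A^T(p)=1$ for all closed orbits with $T\leq N$. Then there is $U$ with $\norm{U^{\pm1}}_\alpha\leq C$ and $\Delta_{A,1}(U)\leq Ce^{-cN}$.
\end{cor}

For matrices, letting $N\to\infty$ and applying the Arzelà--Ascoli theorem recovers Kalinin's theorem over basic sets.

\section{Traces of unitary cocycles}
\label{sec:trace}

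If only traces are known, the matrix $W$ in \eqref{eq:loop} has to be found. Near a reducible family of matrices, the traces of short products may react to a perturbation only at higher order. For this reason we use products of about $1/\delta$ loops.

The compact group $G:=\Un(d)\times\Un(d)$ acts isometrically on $\C^{d\times d}$ by $(g_1,g_2)\cdot Z:=g_1Zg_2^{-1}$. We consider sets $S\subseteq G$ and integers $n\geq1$ such that
\begin{equation}
\label{eq:S}
1\in S\qquad\text{and}\qquad\abs{\tr g_1-\tr g_2}\leq\tfrac12\quad\text{for all }(g_1,g_2)\in S^n.
\end{equation}
Here $S^n$ is the set of products of $n$ elements of $S$, and $S^0:=\{1\}$. These sets increase with $n$.

\begin{lem}
\label{lem:coarse}
There is $M\in\N$, depending only on $d$, with the following property. Whenever \eqref{eq:S} holds, some $W_0\in\Un(d)$ satisfies $\norm{g\cdot W_0-W_0}<\frac14$ for all $g\in S^{\lfloor n/M\rfloor}$.
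\end{lem}

\begin{proof}
Otherwise, for each $j$ there is a pair $(S_j,n_j)$ satisfying \eqref{eq:S} for which the conclusion fails with $M=2^j$. Pass to a subsequence such that, for every $i\geq0$, the closures of $S_j^{\lfloor n_j/2^i\rfloor}$ converge in the Hausdorff metric to a compact set $H_i$. Then $1\in H_{i+1}$ and $H_{i+1}H_{i+1}\subseteq H_i$. So the $H_i$ decrease, and $H:=\bigcap_iH_i$ is a closed subsemigroup of a compact group. It is therefore a subgroup.

The two coordinate projections are unitary representations of $H$, and their characters differ by at most $\frac12$. By the orthogonality relations, the squared $L^2$-norm of a difference of characters is an integer. So the two characters agree, and the representations are unitarily equivalent. This means that $H$ fixes some $W_0\in\Un(d)$.

The open set $\{g\;;\;\norm{g\cdot W_0-W_0}<\frac14\}$ contains $H$, and hence some $H_i$. For all large $j$ in the subsequence it then contains $S_j^{\lfloor n_j/2^i\rfloor}\supseteq S_j^{\lfloor n_j/2^j\rfloor}$. This is a contradiction.
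\end{proof}

Averaging over a Følner set turns this coarse statement into a sharp one. The constant does not depend on the size of $S$.

\begin{prop}
\label{prop:intertwine}
If \eqref{eq:S} holds, there is $W\in\Un(d)$ with $\norm{g_1W-Wg_2}\leq C_d/n$ for all $(g_1,g_2)\in S$, where $C_d$ depends only on $d$.
\end{prop}

\begin{proof}
For $n<M$ any $W$ will do, provided $C_d\geq2M$. Let $n\geq M$, put $n':=\lfloor n/M\rfloor\geq n/(2M)$, and take $W_0$ from Lemma~\ref{lem:coarse}. Let $\mu$ be the Haar probability measure of $G$, and define the open sets
\[
\calO:=\{(g_1,g_2)\;;\;\norm{g_1-1}<\tfrac18,\ \norm{g_2-1}<\tfrac18\},\qquad F_k:=S^k\calO.
\]
The $F_k$ increase, so there is $0\leq k<n'$ with $\mu(F_{k+1}\setminus F_k)\leq1/n'$. For $s\in S$ we have $sF_k\subseteq F_{k+1}$ and $\mu(sF_k)=\mu(F_k)$. Thus the symmetric difference of $sF_k$ and $F_k$ has measure at most $2/n'$. Consequently
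\[
Z:=\frac1{\mu(F_k)}\int_{F_k}g\cdot W_0\,\mathrm{d}\mu(g)\qquad\text{satisfies}\qquad\norm{s\cdot Z-Z}\leq\frac{2}{n'\mu(\calO)}.
\]
Every $g\in F_k$ moves $W_0$ by at most $\frac14+\frac14$, so $\norm{Z-W_0}\leq\frac12$. By the properties of $\pi$, the matrix $W:=\pi(Z)$ is as required.
\end{proof}

We can now answer Q2.

\begin{thm}
\label{thm:trace}
There are $C,\eps_0>0$, depending only on $(\varphi,X,\alpha,L,d)$, such that the following holds. Let $0<\eps\leq\eps_0$, and let $A,B\in\calC(\alpha,L)$ take values in $\Un(d)$. Assume that
\[
\abs{\tr A^T(p)-\tr B^T(p)}\leq\eps T
\]
for all closed orbits with $T\leq1/\eps$. Then for every $\beta\in(0,\alpha]$ there is $U:X\to\Un(d)$ with $\norm{U}_\beta\leq C$ and $\Delta_{A,B}(U)\leq C\eps\,\omega(\beta,\eps)$.
\end{thm}

\begin{proof}
Let $S$ consist of the identity and all pairs $(A(\gamma),B(\gamma))$, where $\gamma$ is a loop. An element of $S^n$ other than the identity has the form
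\[
(g_1,g_2)=\big(A(\gamma_k)\cdots A(\gamma_1),\ B(\gamma_k)\cdots B(\gamma_1)\big),\qquad1\leq k\leq n.
\]
The loops $\gamma_1,\dots,\gamma_k$ form a cycle with gaps at most $4r$. It is shadowed by a closed orbit $(p,T)$ with $T\leq n(K_1\ell+1)$. Cut this orbit at the times $t_i$. By Lemma~\ref{lem:perturb}(ii) with $\Theta=1$, the $i$-th factor of $A^T(p)$ is within $Cr^\alpha$ of $A(\gamma_i)$, and likewise for $B$. All factors are unitary, so \eqref{eq:telescope} gives
\[
\norm{A^T(p)-g_1}+\norm{B^T(p)-g_2}\leq Cnr^\alpha.
\]
Hence there is a constant $C_3$ such that
\[
\eps T+\abs{\tr A^T(p)-\tr g_1}+\abs{\tr B^T(p)-\tr g_2}\leq C_3n\delta.
\]
Choose $n:=\lfloor1/(2C_3\delta)\rfloor$, which is positive for small $\eps_0$. Then $T\leq1/\eps$, so the hypothesis applies to $(p,T)$, and \eqref{eq:S} follows. Proposition~\ref{prop:intertwine} provides a unitary $W$ satisfying \eqref{eq:loop} for a constant $\Theta$. Proposition~\ref{prop:loops} finishes the proof.
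\end{proof}

Conversely, for every unitary $U$ the identity \eqref{eq:telescope} gives
\[
\abs{\tr A^T(p)-\tr B^T(p)}\leq d\,T\,\Delta_{A,B}(U).
\]
Thus, on the unitary cocycles in $\calC(\alpha,L)$, the two distances
\[
\sup_{(p,T)}\frac1T\abs{\tr A^T(p)-\tr B^T(p)}\qquad\text{and}\qquad\inf_{U\in C(X,\Un(d))}\Delta_{A,B}(U)
\]
agree up to constant factors whenever the first is at most $\eps_0$. Unitarity cannot simply be dropped, since a constant unipotent cocycle has the same traces as the trivial one.

\section{Optimality}
\label{sec:optimal}

To complete the answer to Q3, let $\varphi$ be the left shift on $X=\{0,1\}^\Z$, with $\dist(x,y)=3^{-\min\{\abs{i}\;;\;x_i\neq y_i\}}$. Up to a bi-Lipschitz conjugacy this is an affine horseshoe. For $j\geq1$ put
\[
\theta_j:=3^{-\alpha j},\qquad\eps_j:=\frac{\theta_j}{2j+1}.
\]
Define a cocycle $A_j\in\calC(\alpha,2)$ with values in $\Un(1)$ by
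\[
A_j^1(x):=\begin{cases}e^{\mathrm{i}\theta_j}&\text{if }x_{-j}\cdots x_j=0^{2j}1,\\1&\text{otherwise.}\end{cases}
\]
Two occurrences of the word $0^{2j}1$ cannot overlap. Therefore $\abs{A_j^T(p)-1}\leq\eps_jT$ on all closed orbits. The next result shows that the error bound in Theorems~\ref{thm:main} and~\ref{thm:trace} is attained, including its dependence on $\beta$.

\begin{prop}
\label{prop:sharp}
For every $\Gamma\geq1$ there are $c>0$ and $j_0$ such that the following holds for $j\geq j_0$ and $\beta\in[\alpha/2,\alpha]$. Every $U:X\to\C^\times$ with $\norm{U^{\pm1}}_\beta\leq\Gamma$ satisfies
\[
\Delta_{A_j,1}(U)\geq c\,\eps_j\,\omega(\beta,\eps_j).
\]
\end{prop}

\begin{proof}
Constants may depend on $\Gamma$. Write $\Delta:=\Delta_{A_j,1}(U)$. For $a,b\in\{0,1\}$ let $x^{ab}$ have the entry $a$ at position $-j$, the entry $b$ at position $j$, and zeros elsewhere. For an integer $1\leq m<2j$ put
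\[
u_{ab}:=U(\varphi^mx^{ab}),\qquad v_{ab}:=U(\varphi^{-m}x^{ab})^{-1},\qquad Q_{ab}:=u_{ab}v_{ab}.
\]
The product $A_j^{2m}(\varphi^{-m}x^{ab})$ equals $e^{\mathrm{i}\theta_j}$ for $(a,b)=(0,1)$, and $1$ in the other three cases. It differs from $Q_{ab}$ by at most $2\Gamma m\Delta$. Hence
\[
\abs{Q_{01}Q_{10}-Q_{00}Q_{11}}\geq\tfrac12\theta_j-Cm\Delta.
\]
The Hölder bounds show that $\abs{u_{0b}-u_{1b}}$ and $\abs{v_{a0}-v_{a1}}$ are at most $\Gamma3^{-\beta(j+m)}$. Hence also
\[
\abs{Q_{01}Q_{10}-Q_{00}Q_{11}}\leq4\Gamma^43^{-\beta(j+m)}.
\]
Fix an integer $m_1\geq1$ with $4\Gamma^43^{-\alpha m_1/2}\leq\frac14$, and take $m:=\lceil(\alpha-\beta)j/\beta\rceil+m_1$. Then $m<2j$ for $j>m_1$, and the upper bound is at most $\theta_j/4$. We conclude that
\[
\Delta\geq\frac{c\,\theta_j}{m}\geq\frac{c\,\eps_j\,j}{(\alpha-\beta)j+1}.
\]
Since $\log(1/\eps_j)\leq Cj$, this proves the claim.
\end{proof}

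\begin{example}
The range of periods in Theorem~\ref{thm:main} cannot be reduced to $o(\log(1/\eps))$. Indeed, $A_j^T(p)=1$ for all closed orbits with $T\leq2j$. On the periodic orbit of the word $0^{2j}1$ the product is $e^{\mathrm{i}\theta_j}$. This forces $\Delta_{A_j,1}(U)\geq\eps_j/(2\Gamma)$ whenever $\norm{U^{-1}}_0\leq\Gamma$, and $\eps_j\geq e^{-Cj}$. For the same reason the error in Corollary~\ref{cor:finite} cannot decay faster than exponentially.
\end{example}

\begin{example}
For traces, periods of order $1/\eps$ are needed. Given $N\geq1$, let $\theta:=\sqrt{\eps/N}$, $A^1:=\diag(e^{\mathrm{i}\theta},e^{-\mathrm{i}\theta})$ and $B:=1$. For $T\leq N$ the traces differ by at most $\theta^2T^2\leq\eps T$. Evaluating at a fixed point of the shift gives $\Delta_{A,B}(U)\geq\theta/2$ for every unitary $U$. So a bound $\Delta_{A,B}(U)\leq C\eps$ requires $N\geq1/(4C^2\eps)$.
\end{example}

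\section{Generators in continuous time}
\label{sec:flows}

Let $\T=\R$. In geometric applications, such as parallel transport along geodesics, cocycles are given by differential equations
\[
\tfrac{\mathrm{d}}{\mathrm{d}t}A^t(x)=a(\varphi^tx)A^t(x),\qquad\tfrac{\mathrm{d}}{\mathrm{d}t}B^t(x)=b(\varphi^tx)B^t(x),
\]
with $\alpha$-Hölder maps $a,b:X\to\calA$. By Gronwall's inequality $A,B\in\calC(\alpha,L)$, where $L$ depends only on the flow and on a bound for $\norm{a}_\alpha$ and $\norm{b}_\alpha$. Our results then take the form of Theorem~\ref{thm:GL}.

\begin{cor}
In this situation the function $U$ in Theorem~\ref{thm:main} or Theorem~\ref{thm:trace} can be chosen differentiable along the flow, with
\[
\partial U=aU-Ub+E,\qquad\norm{E}_0\leq C\eps\,\omega(\beta,\eps),\qquad[E]_\beta\leq C.
\]
In particular, for fixed $0<\beta'<\beta<\alpha$ we have $\norm{E}_{\beta'}=O(\eps^{1-\beta'/\beta})$.
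\end{cor}

\begin{proof}
Let $U$ be the average from Step 4 of the proof of Proposition~\ref{prop:loops}. Then $\calT_sU(x)=\frac1m\int_s^{s+m}\calT_tU_0(x)\,\mathrm{d}t$ is continuously differentiable in $s$. Its derivative at $s=0$ is $E:=(\calT_mU_0-U_0)/m$. By the definition of $\calT_s$, this derivative also equals $\partial U-aU+Ub$. The bound for $\norm{E}_0$ follows from \eqref{eq:almost}, and the bound for $[E]_\beta$ is obtained exactly as the one for $[U-U_0]_\beta$.

In the unitary case $\calT_s$ commutes with $\pi$. Passing to $\pi\circ U$ therefore replaces $E$ with $\mathrm{D}\pi(U)E$, which obeys the same bounds. The last assertion follows by interpolation.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The three questions of Problem~\ref{problem} have been answered. Periodic data of size $\eps$ per unit time determine the cohomology class up to order $\eps$, at the cost of an arbitrarily small loss of Hölder regularity. Without this loss the exact order is $\eps\log(1/\eps)$. Periods up to order $\log(1/\eps)$ suffice if the periodic products are known, while traces require periods of order $1/\eps$.

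Several points remain open. The constants in Theorem~\ref{thm:main} can be computed from the proof, but those in Theorem~\ref{thm:trace} rest on the compactness argument of Lemma~\ref{lem:coarse}, and we do not know how they grow with $d$. We have worked on trivial bundles and have used iterates of closed orbits, whereas the exact theorem of \cite{CL25} allows arbitrary Hermitian bundles and needs only primitive orbits. Finally, we do not know the optimal rate for two fiber bunched cocycles whose periodic data are unbounded.

\end{document}
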